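\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Sp}{\operatorname{Sp}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\hh}{\mathcal{H}}
\newcommand{\mm}{\mathcal{M}}
\newcommand{\Ag}{\mathcal{A}_g}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\Xt}{\widetilde{X}}
\newcommand{\pt}{\widetilde{\varphi}}
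\newcommand{\sm}{\mathrm{sm}}

\begin{document}

\title[Theta functions and Arakelov invariants]{Frobenius' theta function and Arakelov invariants in arbitrary genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14G40, 14H15, 14H40, 14H42}

\begin{abstract}
In genus three, de Jong expressed the Kawazumi-Zhang invariant and the Faltings delta-invariant through two integrals over the jacobian, attached to the theta functions of Riemann and of Frobenius. We extend his theorem to every genus $g\geq 2$. The role of Frobenius' function is taken by an explicit theta function of order $g-1$. We also show that the second integral can be dispensed with: in every genus, both invariants are obtained from the first integral and its Laplacian on Siegel space. As an application, the mean value of the Kawazumi-Zhang invariant in genus three for the Siegel volume is equal to two.
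\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and background}
The Kawazumi-Zhang invariant $\varphi(X)$ \cite{kaw,zh} and the Faltings invariant $\delta(X)$ \cite{fa} of a compact connected Riemann surface $X$ are the archimedean terms in Zhang's formula for the height of the Gross-Schoen cycle and in the arithmetic Noether formula. Their definitions involve the Arakelov-Green's function, and one would like to have expressions for them in terms of theta functions.

Let $g \geq 2$ be the genus of $X$, let $J$ be its jacobian, and let $\mu$ be the Haar measure of mass one on $J$. With $\|\theta\|$ the normalized Riemann theta function, put
\[ \log\|H\|(X)=\int_J \log\|\theta\|\,\mu \, . \]
Wilms \cite[Theorem~1.1]{wi} proved that
\begin{equation}\label{wilms}
\delta(X)=-24\log\|H\|(X)+2\,\varphi(X)-8g\log(2\pi) \, ,
\end{equation}
so that one more relation is needed. In genus two \cite{bost,dj_adm}, and more generally for hyperelliptic $X$ \cite{wi}, it is supplied by the modular discriminant. For arbitrary $X$, \cite[Theorem~1.2]{wi} gives a relation that involves a second integral, taken over the theta divisor, of the logarithm of a bordered Hessian of $\theta$.

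In genus three, de Jong \cite[Theorem~A]{dj} found a relation in which only Haar integrals of theta functions occur:
\begin{equation}\label{dejong}
\varphi(X)=-\frac23\int_J\log\|\phi\|\,\mu+\frac{32}{3}\log\|H\|(X)+8\log 2 \, .
\end{equation}
Here $\phi$ is Frobenius' second order theta function \cite{frob}. It is a Siegel-Jacobi form of weight eight that cuts out the surface $X-X\subset J$. That surface is a divisor only when $g=3$.

\subsection{Aim of this paper}
We remove the restriction on the genus from de Jong's theorem. For each $g\geq 2$ we write down a theta function that reduces to Frobenius' for $g=3$, and we prove the corresponding formulas with their exact constants. We then show that $\varphi$ and $\delta$ can be recovered from the function $\log\|H\|$ alone, viewed on Siegel space.

\subsection{Main results}
Let $\tau$ be a period matrix of $X$. Embed $X$ in $J$ by an Abel-Jacobi map such that the sum of $g-1$ copies of the image is the divisor $\varTheta$ of $\theta$. Let $\Xt\subset\cc^g$ be the inverse image of the embedded curve. Our conventions on orders, weights and norms are those of \cite{dj}, and are recalled in Section~\ref{prelim}. Put
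\[ k_g=\frac{(g+1)(g+5)}{2g-2} \, . \]

\begin{mainthm}\label{A}
Let $X$ be a compact connected Riemann surface of genus $g\geq2$. There is a non-zero theta function $\phi$ of order $g-1$, unique up to a $(g-1)$-th root of unity, such that
\begin{equation}\label{product}
\phi(z)^{g-1}=\prod_{j=0}^g
\frac{\det\Bigl(\frac1\pi\frac{\partial\theta}{\partial z_l}(z-u_j-u_k)\Bigr)^2_{k\neq j,\;1\leq l\leq g}}{\theta(z-2u_j)^{g-1}} \, ,
\qquad z=u_0+\cdots+u_g \, ,
\end{equation}
for all $u_0,\dots,u_g\in\Xt$ for which the denominators are non-zero. Let $\|\phi\|$ be its norm in weight $k_g$, and put $\log\|K\|(X)=\int_J\log\|\phi\|\,\mu$. Then
\begin{align}
\varphi(X)&=-\frac{g-1}{g}\log\|K\|(X)+\frac{(g+1)(g+5)}{g}\log\|H\|(X)+2(g+1)\log2 \, , \label{A1}\\
\delta(X)&=-\frac{2(g-1)}{g}\log\|K\|(X)+\frac{2(g-1)(g-5)}{g}\log\|H\|(X) \label{A2}\\
&\qquad -8g\log(2\pi)+4(g+1)\log 2 \, . \notag
\end{align}
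\end{mainthm}

Formula (\ref{def_phi}) below gives $\phi(z)$ directly as a function of $z$, by means of a determinant of size $g+1$. For $g=3$ we have $k_3=8$, the function $\phi$ is Frobenius' function up to a constant of modulus one, and (\ref{A1}) and (\ref{A2}) are de Jong's formulas.

Frobenius' function is defined over the whole Siegel upper half space $\hh_3$. This feature too can be obtained in every genus.

\begin{mainthm}\label{B}
For each $g\geq3$ there exist an integer $n\geq1$ and a Siegel-Jacobi form $\varPhi$ on $\cc^g\times\hh_g$ of full level, weight $nk_g$ and index $n(g-1)/2$, such that
\[ \log\|K\|(X)=\frac1n\int_J\log\|\varPhi\|\,\mu \]
for every compact connected Riemann surface $X$ of genus $g$.
\end{mainthm}

On jacobians, $\varPhi$ is a power of an explicit product of torsion translates of $\phi(\pm z)$. Our proof gives no bound for $n$, and no formula for $\varPhi$ away from the jacobian locus.

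The next result is explicit in terms of the period matrix alone. The integral $\log\|H\|$ is defined for every $\tau\in\hh_g$. With $Y=\Im\tau$, the Laplace-Beltrami operator of the Siegel metric is
\[ \Delta=4\sum_{j,k,l,m}Y_{jl}Y_{km}\,\partial_{jk}\dbar_{lm} \, , \qquad \partial_{jk}=\frac{1+\delta_{jk}}{2}\frac{\partial}{\partial\tau_{jk}} \, . \]
Let $\nu$ be the flat K\"ahler form on $J$ that represents the principal polarization. Let $\nabla\theta$ and $\nabla^2\theta$ be the first two covariant derivatives of $\theta$ (see Section~\ref{covariant}).

\begin{mainthm}\label{C}
Let $g\geq2$. The distribution $\Delta\log\|H\|$ is a continuous function on the set of indecomposable matrices in $\hh_g$. If $\tau$ is a period matrix of a compact connected Riemann surface $X$, then
\begin{align}
\varphi(X)&=\frac4g\,\Delta\log\|H\|(\tau)+\frac{g+1}{2}
=\frac1{2\pi}\int_{\varTheta}\frac{\|\nabla^2\theta\|^2}{\|\nabla\theta\|^2}\,\frac{\nu^{g-1}}{g!} \, , \label{C1}\\
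\delta(X)&=\Bigl(\frac8g\,\Delta-24\Bigr)\log\|H\|(\tau)+g+1-8g\log(2\pi) \, . \label{C2}
\end{align}
\end{mainthm}

The continuity statement is essential, since for $g\geq4$ the period matrices form a set of measure zero on which the theta divisor is always singular.

In genus two one has $\varphi=10\log\|H\|-\frac12\log\|\chi_{10}\|$, where $\chi_{10}$ is the suitably scaled cusp form of weight ten \cite{dj_adm}, and $\Delta\log\|\chi_{10}\|=-15$. So in this case (\ref{C1}) amounts to the equation $\Delta\varphi=5\varphi$ of D'Hoker, Green, Pioline and Russo \cite{dgpr}. These authors found that $\varphi$ satisfies no equally simple equation for $g\geq3$. Theorem~\ref{C} is a form of their equation that holds in every genus.

\subsection{Two consequences}
By \cite[Theorem~1.4]{dj_second}, the Hain-Reed invariant on the moduli space $\mm_g$, $g \geq 3$, is represented by $\frac{2g-2}{3}\varphi+\frac{2g+1}{3}\delta$. Theorem~\ref{A} shows that
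\[ -2(g-1)\log\|K\|+2(g-1)^2\log\|H\| \]
is another representative. For $g=3$ this is \cite[Theorem~B]{dj}.

In \cite{dgpr} the eigenvalue equation is used to integrate $\varphi$ over $\mm_2$, which determines a term of the two-loop superstring amplitude. The mean value found there is $3/2$. From Theorem~\ref{C} we recover this value and obtain its counterpart in genus three.

\begin{mainthm}\label{D}
The Kawazumi-Zhang invariant is integrable on $\mm_3$ for the Siegel volume form, and its mean value is $2$.
\end{mainthm}

\subsection{Structure of the paper}
Section~\ref{prelim} fixes notation and lists the known identities that we use. In Section~\ref{frobenius} we construct $\phi$. Theorem~\ref{A} is proved in Section~\ref{proofA}, and Theorem~\ref{B} in Section~\ref{proofB}. The remaining sections do not use $\phi$. In Section~\ref{laplacian} we compute $\Delta\log\|H\|$ on $\hh_g$, and in Section~\ref{proofC} we evaluate the result on jacobians. Section~\ref{proofD} contains the proof of Theorem~\ref{D}.

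\section{Theta functions and Arakelov invariants}\label{prelim}

This section collects standard material. Throughout the paper $g\geq2$.

\subsection{Theta functions}\label{thetas}
Let $\tau\in\hh_g$, and put $Y=\Im\tau$ and $A_\tau=\cc^g/(\tau\zz^g+\zz^g)$. For $c=(c',c'')\in\rr^g\times\rr^g$ let
\[ \theta_c(z,\tau)=\sum_{n\in\zz^g}\exp\bigl(\pi i\,{}^t(n+c')\tau(n+c')+2\pi i\,{}^t(n+c')(z+c'')\bigr) \, , \]
and let $\theta=\theta_0$. Then
\begin{equation}\label{translate}
\theta_c(z,\tau)=\exp\bigl(\pi i\,{}^tc'\tau c'+2\pi i\,{}^tc'(z+c'')\bigr)\,\theta(z+\tau c'+c'',\tau) \, .
\end{equation}
Let $\varTheta_\tau\subset A_\tau$ be the divisor of $\theta$, and let $L=\mathcal{O}(\varTheta_\tau)$. The matrix $\tau$ is \emph{indecomposable} if $\varTheta_\tau$ is irreducible. This is an open condition, and it holds for period matrices.

A \emph{theta function of order $\ell$} is an entire function $f$ with the same factors of automorphy as $\theta^\ell$. Its \emph{norm in weight $k$} is the function on $A_\tau$ given by
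\[ \|f\|(z)=(\det Y)^{k/2}e^{-\pi\ell Q(z)}|f(z)| \, , \qquad Q(z)={}^t(\Im z)\,Y^{-1}(\Im z) \, . \]
We give $\theta$ the weight $1/2$. This defines a metric on $L$ whose first Chern form $\nu$ is translation-invariant, and $\mu=\nu^g/g!$.

A \emph{Siegel-Jacobi form} of weight $k$, index $m$ and level $\varGamma\subseteq\Sp(2g,\zz)$ is a holomorphic function $f$ on $\cc^g\times\hh_g$ that is a theta function of order $2m$ for each $\tau$ and satisfies
\[ f\bigl({}^t(C\tau+D)^{-1}z,\gamma\tau\bigr)=\det(C\tau+D)^k\exp\bigl(2\pi i m\,{}^tz(C\tau+D)^{-1}Cz\bigr)f(z,\tau) \]
for all $\gamma=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)\in\varGamma$. Taking absolute values in this equation gives the $\varGamma$-invariance of $\|f\|$.

If holomorphic functions $f_t$ on $\cc^g$ converge locally uniformly to $f\neq0$, then $\log|f_t|\to\log|f|$ in $L^1_{\mathrm{loc}}$. Hence $\int\log\|f\|\,\mu$ is continuous in families of non-zero theta functions. In particular $\log\|H\|$ is continuous on $\hh_g$. It is $\Sp(2g,\zz)$-invariant and negative, see \cite[Section~2.1]{wi}.

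\subsection{Jacobians}
Let $X$ have period matrix $\tau$, so that $J=\Pic^0X=A_\tau$. By Riemann's theorem there is a theta characteristic $\kappa$ such that $\theta(z)=0$ if and only if the class $z+\kappa$ is effective. Choose $\alpha\in\Pic^1X$ with $(g-1)\alpha=\kappa$, and embed $X$ in $J$ by $x\mapsto x-\alpha$. The inverse image $\Xt\subset\cc^g$ is connected, because $\pi_1(X)\to\pi_1(J)$ is onto. We use two classical facts.
\begin{itemize}
\item[(R1)] $\theta$ vanishes on every sum of $g-1$ points of $\Xt$.
\item[(R2)] For general $v\in\cc^g$, the zero divisor on $X$ of $u\mapsto\theta(v-u)$ is the unique effective divisor in the class $v+g\alpha$.
\end{itemize}

\subsection{Arakelov invariants}
Let $\psi_1,\dots,\psi_g$ be a basis of holomorphic one-forms on $X$ that is orthonormal for $\langle\eta,\eta'\rangle=\frac i2\int_X\eta\wedge\overline{\eta'}$. Put
\[ \mu_{jk}=\frac i2\,\psi_j\wedge\overline{\psi}_k \, , \qquad \mu_X=\frac1g\sum_j\mu_{jj}=\frac1g\,\nu|_X \, . \]
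The Arakelov-Green's function $g_X=\log G$ is symmetric, and is determined by
\[ \frac{\partial\dbar}{\pi i}\,g_X(x,\cdot)=\mu_X-\delta_x \, , \qquad \int_Xg_X(x,\cdot)\,\mu_X=0 \, . \]
We also write $G$ for its pullback to $\Xt\times\Xt$. The Kawazumi-Zhang invariant is given by
\begin{equation}\label{def_varphi}
\varphi(X)=-2\sum_{j,k}\int_{X^2}g_X(x,y)\,\mu_{jk}(x)\,\mu_{kj}(y) \, ,
\end{equation}
see \cite[Proposition~2.5.3]{zh} or \cite[Section~3]{wi_bound}.

For $u_1,\dots,u_g\in\Xt$ put $v_k=\sum_{j\neq k}u_j$ and
\[ \|J\|(u_1,\dots,u_g)=(\det Y)^{(g+2)/4}\,e^{-\pi\sum_kQ(v_k)}\,\Bigl|\det\Bigl(\frac{\partial\theta}{\partial z_l}(v_k)\Bigr)\Bigr| \, . \]
Gu\`ardia's formula \cite[Proposition~1.1]{gu}, in the form given in \cite[Section~2.2]{wi}, states that if $u_0,\dots,u_g\in\Xt$ have distinct images in $X$, then
\begin{equation}\label{guardia}
\|\theta\|(u_1+\cdots+u_g-u_0)^{g-1}=e^{\delta(X)/8}\,\frac{\|J\|(u_1,\dots,u_g)}{\prod_{1\leq j<k\leq g}G(u_j,u_k)}\,\prod_{j=1}^gG(u_j,u_0)^{g-1} \, .
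\end{equation}

\section{A Frobenius theta function in every genus}\label{frobenius}

We construct $\phi$ as a quotient of a determinant by three theta factors, compute its norm, and find its zero locus.

\subsection{A determinant identity}
For $a=(a_0,\dots,a_g)\in\Xt^{g+1}$ put
\[ s(a)=\sum_ja_j \, , \qquad G(a)=\prod_{j<k}G(a_j,a_k) \, , \qquad T(a)=\prod_j\theta(s(a)-2a_j) \, , \]
\[ D(a)=\prod_j\det\Bigl(\frac1\pi\frac{\partial\theta}{\partial z_l}(s(a)-a_j-a_k)\Bigr)_{k\neq j,\;1\leq l\leq g} \, . \]
The associated norms are
\[ \|T\|(a)=\prod_j\|\theta\|(s(a)-2a_j) \, , \qquad \|D\|(a)=\pi^{-g(g+1)}\prod_j\|J\|\bigl((a_k)_{k\neq j}\bigr) \, . \]
By (R1), the factor $\theta(s(a)-2a_j)$ vanishes whenever $a_j$ and some other $a_k$ have the same image in $X$. Therefore
\begin{equation}\label{bounded}
\|T\|(a)/G(a)^2 \ \text{ is bounded on } X^{g+1}.
\end{equation}
On the other hand $T(a)\neq0$ for general $a$, by Jacobi inversion.

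Apply (\ref{guardia}) with each $a_j$ in turn in the role of $u_0$, and multiply. Each factor $G(a_j,a_k)$ occurs $2(g-1)$ times in the numerator and $g-1$ times in the denominator. So if $G(a)\neq0$, then
\begin{equation}\label{guardia_product}
\|T\|(a)^{g-1}=\pi^{g(g+1)}\,e^{(g+1)\delta(X)/8}\,\|D\|(a)\,G(a)^{g-1} \, .
\end{equation}

For $a,b\in\Xt^{g+1}$ and $z,e\in\cc^g$ we define
\begin{align*}
M(z,e;a,b)&=\det\bigl(\theta(z-a_j-b_k)\,\theta(e+a_j-b_k)\bigr)_{0\leq j,k\leq g} \, , \\
\|M\|&=(\det Y)^{(g+1)/2}\exp\Bigl(-\pi\sum_j\bigl(Q(z-a_j-b_j)+Q(e+a_j-b_j)\bigr)\Bigr)\,|M| \, .
\end{align*}

\begin{lem}\label{det}
Let $u\in\Xt^{g+1}$ with $G(u)\neq0$, and let $z=s(u)$. Then for all $a$, $b$, $e$,
\[ \|M\|(z,e;a,b)=\|\theta\|(e)^{g-1}\,\|\theta\|(z-e-s(a))\,\|\theta\|(z+e-s(b))\,G(a)\,G(b)\,\frac{\|T\|(u)}{G(u)^2} \, . \]
\end{lem}

\begin{proof}
For the moment let $z$ be arbitrary, and consider
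\[ r=\frac{\|M\|(z,e;a,b)}{\|\theta\|(z-e-s(a))\,\|\theta\|(z+e-s(b))\,G(a)\,G(b)} \, . \]
Fix all variables other than $a_0$ in general position. As functions of $a_0$, the entries of the row $j=0$ all have the factors of automorphy of $\theta(z-e-a_0)\theta(a_0)$. Thus $\|M\|$ is the norm of a holomorphic section of a hermitian line bundle on $X$ with Chern form $2g\,\mu_X$. By (R2) this bundle has class $z-e+2g\alpha$.

The section vanishes at $a_1,\dots,a_g$. If it is not identically zero, its remaining zeros form an effective divisor of class $z-e-a_1-\cdots-a_g+g\alpha$. By (R2) this is the divisor of $a_0\mapsto\theta(z-e-s(a))$. Hence the numerator and denominator of $r$ have the same zeros and the same curvature, and $\log r$ is harmonic on $X$. In either case $r$ does not depend on $a_0$.

The same argument applies to each $a_j$, and, with $e$ replaced by $-e$, to each $b_k$. By continuity $r$ depends only on $(z,e)$.

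Now let $z=s(u)$, assume $\theta(e)\neq0$, and take $a=b=u$. By (R1) the matrix defining $M$ is then diagonal, so that $\|M\|=\|T\|(u)\,\|\theta\|(e)^{g+1}$. This gives $r=\|\theta\|(e)^{g-1}\|T\|(u)/G(u)^2$. The remaining cases follow by continuity.
\end{proof}

\subsection{The function $\phi$}
\begin{definition}
Choose $a\in\Xt^{g+1}$ and $e\in\cc^g$ with $T(a)\theta(e)\neq0$, and choose a $(g-1)$-th root of $D(a)^2$. With $s=s(a)$ we set
\begin{equation}\label{def_phi}
\phi(z)=\frac{D(a)^{2/(g-1)}}{T(a)^2}\cdot\frac{\det\bigl(\theta(z-a_j-a_k)\,\theta(e+a_j-a_k)\bigr)_{0\leq j,k\leq g}}{\theta(e)^{g-1}\,\theta(z-s-e)\,\theta(z-s+e)} \, .
\end{equation}
\end{definition}

\begin{thm}\label{thm_phi}
The function $\phi$ is a non-zero theta function of order $g-1$. The power $\phi^{g-1}$ is independent of $a$ and $e$, and satisfies (\ref{product}). For all $u\in\Xt^{g+1}$ with $G(u)\neq0$, the norm of $\phi$ in weight $k_g$ satisfies
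\begin{equation}\label{norm_phi}
\|\phi\|(s(u))=\pi^{-\frac{2g(g+1)}{g-1}}\,\exp\Bigl(-\frac{g+1}{4(g-1)}\,\delta(X)\Bigr)\,\frac{\|T\|(u)}{G(u)^2} \, .
\end{equation}
\end{thm}

\begin{proof}
As a function of $z$, each term of the determinant is a constant times a product of $g+1$ translates of $\theta$, and the translations add up to $2s$. The two translations in the denominator also add up to $2s$. So $\phi$ is a meromorphic function with the factors of automorphy of $\theta^{g-1}$.

We check that $\|\phi\|$ is obtained by replacing each factor in (\ref{def_phi}) by its norm. Each norm has the shape $(\det Y)^{k/2}e^{-\pi P}|\cdot|$. With $q=\sum_jQ(a_j)$, the values of $k$ and $P$ are as follows:
\[ \begin{array}{lll}
D(a): & k=(g+1)(g+2)/2 \, , & P=(g-1)\bigl((g-2)Q(s)+2q\bigr) \, , \\
T(a): & k=(g+1)/2 \, , & P=(g-3)Q(s)+4q \, , \\
\text{second fraction}: & k=(g+1)/2 \, , & P=(g-1)Q(z)-2Q(s)+4q \, .
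\end{array} \]
Adding the rows with coefficients $2/(g-1)$, $-2$ and $1$ gives $k=k_g$ and $P=(g-1)Q(z)$, as required. Now (\ref{norm_phi}) follows from Lemma~\ref{det} and (\ref{guardia_product}), at first for general $u$. By (\ref{bounded}) the function $\phi$ has no poles, so (\ref{norm_phi}) holds whenever $G(u)\neq0$. It also shows that $\phi\neq0$.

For fixed $z$, the value $\phi(z)^{g-1}$ is a meromorphic function of $(a,e)$ on the connected manifold $\Xt^{g+1}\times\cc^g$. By (\ref{norm_phi}) its modulus is constant, and so it is constant. Taking $a=u$ and $z=s(u)$ makes the matrix in (\ref{def_phi}) diagonal. We find $\phi(z)^{g-1}=D(u)^2/T(u)^{g-1}$, which is (\ref{product}).
\end{proof}

Identify $J$ with $\Pic^{g+1}X$ by $z\mapsto z+(g+1)\alpha$. The function $\|\theta\|$ is intrinsic on $\Pic^{g-1}X$, so (\ref{norm_phi}) shows that $\|\phi\|$ is a function on $\Pic^{g+1}X$ that depends only on $X$. In particular $\log\|K\|(X)$ is independent of the choices of $\tau$ and $\alpha$.

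\subsection{The difference divisor}
\begin{prop}\label{zero_locus}
The zero set of $\phi$ in $J$ is the irreducible hypersurface
\[ F_X=\{u_0-u_1-\cdots-u_{g-2} \; : \; u_j\in X\} \, . \]
\end{prop}

\begin{proof}
Let $N=z+(g+1)\alpha$. By Riemann-Roch, $z\in F_X$ if and only if $h^0(N-x)\geq2$ for some $x\in X$.

Suppose that $|N|$ contains a reduced divisor $x_0+\cdots+x_g$. Then it suffices to test the points $x=x_j$. Indeed, if $h^0(N)\geq3$ then every $x$ qualifies, and if $h^0(N)=2$ then $x$ must be a base point. Since $x_j$ is not a base point of $|N-x_j|$, we have $h^0(N-x_j)\geq2$ if and only if $h^0(N-2x_j)\geq1$. By (\ref{norm_phi}) this holds for some $j$ if and only if $\phi(z)=0$.

If $|N|$ has no reduced member, then by Bertini $N-2x\in W^1_{g-1}$ for some $x$. As $\dim W^1_{g-1}\leq g-3$, these classes lie in codimension at least two. Both sets in the statement have pure codimension one, so they are equal.
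\end{proof}

For $g=3$ we get the difference surface. Frobenius' function is a second order theta function with the same zero set \cite[Section~4.4]{dj}, hence is proportional to $\phi$. A comparison of (\ref{dejong}) with (\ref{A1}), whose proof does not use (\ref{dejong}), shows that the ratio has modulus one.

If $X$ is hyperelliptic, then $F_X$ is a translate of $\varTheta$, and $\|\phi\|$ is proportional to a translate of $\|\theta\|^{g-1}$. This is why only one integral occurs in the known hyperelliptic formulas.

\begin{remark}
The construction is suggested by elimination theory. The function $\phi$ is a resultant of the pencil $|N|$, and the kernel defining $M$ is a Bezoutian of the kind studied in \cite[Section~4]{sv}. The divisor $F_X$ is one of the difference varieties in \cite{fmp}. Its N\'eron-Tate height is covered by \cite{dj_nt,wi_self}, and the shape of Theorem~\ref{A} is suggested by those global results.
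\end{remark}

\section{Proof of Theorem~\ref{A}}\label{proofA}

The existence of $\phi$ is Theorem~\ref{thm_phi}. Uniqueness holds because $s\colon\Xt^{g+1}\to\cc^g$ is onto. It remains to integrate (\ref{norm_phi}). We do this on $X^g$, following an idea of Wilms \cite[Section~3]{wi}.

In local coordinates $t_k$ write $\psi_j(x_k)=f_{jk}\,dt_k$, and consider the measure
\[ P=\frac1{g!}\,|\det(f_{jk})|^2\,\prod_{k=1}^g\frac i2\,dt_k\wedge d\overline{t}_k \]
on $X^g$. Expanding the determinant and using orthonormality, we see that $P$ has mass one, that its image on one factor is $\mu_X$, and that its image on two factors is
\[ \frac1{g(g-1)}\Bigl(g^2\mu_X(x)\mu_X(y)-\sum_{j,k}\mu_{jk}(x)\mu_{kj}(y)\Bigr) \, . \]
Fix $u_0$, and let $(u_1,\dots,u_g)$ range over $X^g$. The terms $g_X(u_0,u_k)$ have integral zero. Hence (\ref{def_varphi}) gives
\[ \int_{X^g}\log G(u)^2\,P=\sum_{1\leq j\neq k\leq g}\int_{X^g}g_X(u_j,u_k)\,P=\frac12\,\varphi(X) \, . \]

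For any choice of signs, the map $X^g\to J$ given by $\pm u_0\pm u_1\pm\cdots\pm u_g$ has jacobian determinant $\pm\det(f_{jk})$ in suitable unitary coordinates on $J$. It therefore pulls $\mu$ back to $g!\,P$. So it has degree $g!$, and it pushes $P$ forward to $\mu$. This applies to $s(u)$ and to each $s(u)-2u_j$.

Integrating the logarithm of (\ref{norm_phi}) against $P$, we obtain
\[ \log\|K\|=(g+1)\log\|H\|-\frac12\,\varphi-\frac{g+1}{4(g-1)}\,\delta-\frac{2g(g+1)}{g-1}\log\pi \, . \]
Eliminating $\delta$ by (\ref{wilms}) gives
\[ (g-1)\log\|K\|=(g+1)(g+5)\log\|H\|-g\,\varphi+2g(g+1)\log2 \, . \]
This is (\ref{A1}). Substituting it in (\ref{wilms}) gives (\ref{A2}). \qed

\section{Modular properties and proof of Theorem~\ref{B}}\label{proofB}

In this section $g\geq3$. We symmetrize $\phi$, show that the result vanishes on the boundary of the jacobian locus, and extend a power of it to Siegel space.

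\subsection{Symmetrization}
Over Teichm\"uller space the class $\alpha$ can be chosen holomorphically. Making local choices of $a$ and $e$ in (\ref{def_phi}), we see that $\phi^{g-1}$ is a holomorphic function of $z$ and of the marked surface. Let $t=(t',t'')$ run through representatives of $(\frac1{2g-2}\zz/\zz)^{2g}$, and put
\begin{align*}
\phi_t(z)&=\exp\bigl((g-1)\pi i\,({}^tt'\tau t'+2\,{}^tt'z)\bigr)\,\phi(z+\tau t'+t'') \, , \\
\varPhi_0(z)&=\prod_t\bigl(\phi_t(z)\,\phi_t(-z)\bigr)^{2g-2} \, .
\end{align*}
Each $\phi_t$ has the factors of automorphy of $\theta^{g-1}$ up to signs, and $\|\phi_t\|(z)=\|\phi\|(z+\tau t'+t'')$.

Let $n_0=2(2g-2)^{2g+1}$, $k=n_0k_g$ and $m=n_0(g-1)/2$. Both $k$ and $m$ are even integers. The function $\varPhi_0$ is an even theta function of order $2m$, and its norm in weight $k$ is
\[ \|\varPhi_0\|(z)=\prod_N\bigl(\|\phi\|(N+z)\,\|\phi\|(N-z)\bigr)^{2g-2} \, . \]
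Here $N$ runs through the classes in $\Pic^{g+1}X$ for which $(2g-2)N$ is $g+1$ times the canonical class. In particular
\begin{equation}\label{int_Phi}
\int_J\log\|\varPhi_0\|\,\mu=n_0\log\|K\|(X) \, ,
\end{equation}
and $\|\varPhi_0\|$ does not depend on the marking. Hence $\varPhi_0$ obeys the transformation law of weight $k$ and index $m$ up to constants of modulus one. These constants form a character of the mapping class group. That group is perfect for $g\geq3$ \cite{po}, so the transformation law holds exactly.

\subsection{Behavior at the boundary}
The functions $\vartheta_r(z,\tau)=\theta_{(r/2m,0)}(2mz,2m\tau)$, with $r\in(\zz/2m\zz)^g$, form a basis of the theta functions of order $2m$. By the theta transformation formula \cite{ig}, all products $\vartheta_r\vartheta_{r'}$ are Siegel-Jacobi forms of weight one and index $2m$ for some principal congruence subgroup $\varGamma$ of level at least three. Write $\varPhi_0=\sum_rF_r\vartheta_r$. Then the products $F_rF_{r'}$ are sections of $\mathcal{L}^{2k-1}$ on the moduli space $\mm_g^\varGamma$ of curves with level structure, where $\mathcal{L}$ is the determinant of the Hodge bundle.

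Oort and Steenbrink \cite[Theorem~3.1]{os} proved that the Torelli map identifies the quotient of $\mm_g^\varGamma$ by the involution $-1$ with a locally closed subvariety $V$ of $\varGamma\backslash\hh_g$. In particular $V$ is normal. Since $\varPhi_0$ and $k$ are even, the $F_r$ do not change when the homology basis is replaced by its negative. So the $F_rF_{r'}$ descend to $V$.

Let $S$ be the closure of $V$ in the Satake compactification of $\varGamma\backslash\hh_g$, to which $\mathcal{L}$ extends as an ample line bundle. Let $S'$ be the normalization of $S$. The points of $S\setminus V$ correspond to products of jacobians that have at least two factors or have total dimension less than $g$. Thus $S\setminus V$ has codimension at least two in $S$, and the $F_rF_{r'}$ extend to $S'$.

\begin{lem}\label{boundary}
The sections $F_rF_{r'}$ vanish on $S'\setminus V$.
\end{lem}

\begin{proof}
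Let $\overline{M}_g$ be the coarse moduli space of stable curves, with boundary divisors $\varDelta_0,\dots,\varDelta_{[g/2]}$. Let $\overline{M}$ be its normalization in the function field of $\mm_g^\varGamma$, so that $\overline{M}_g$ is the quotient of $\overline{M}$ by a finite group. The Torelli map extends to a morphism from $\overline{M}_g$ to the Satake compactification of $\Ag=\Sp(2g,\zz)\backslash\hh_g$, sending a stable curve to the jacobian of its normalization \cite{na}. This morphism lifts to a surjection $\overline{M}\to S'$. Let $Z\subset\overline{M}$ be the inverse image of the common zero locus of the $F_rF_{r'}$. We must show that $Z$ contains the boundary of $\overline{M}$.

Consider a standard degeneration of smooth curves to a curve with two smooth components and one node. The period matrices converge in $\hh_g$, so $\log\|H\|$ stays bounded, whereas $\varphi\to+\infty$ by \cite{dj_asymp}. By (\ref{A1}) and (\ref{int_Phi}), the integral of $\log\|\varPhi_0\|$ tends to $-\infty$. The coefficients $F_rF_{r'}$ of $\varPhi_0^2$ converge, and by Section~\ref{thetas} the limit of $\varPhi_0^2$ must be zero. Hence all $F_r$ tend to zero. As $Z$ is closed, it contains the inverse image of $\varDelta_i$ for each $i\geq1$.

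A general point of $\varDelta_0$ is obtained by gluing two points $p$, $q$ of a smooth curve of genus $g-1$. Letting $q$ vary gives a complete irreducible curve in $\overline{M}_g$. It is contracted by the Torelli map, and it meets $\varDelta_1$ at $q=p$. Each component of its inverse image in $\overline{M}$ maps onto it, and so meets $Z$. Each such component is contracted in $S'$, and so lies in $Z$. Therefore $Z$ also contains the inverse image of $\varDelta_0$.
\end{proof}

\subsection{Extension to Siegel space}
The conductor ideal of $S'\to S$ has its zeros in $S'\setminus V$. Let $d$ be large. By Lemma~\ref{boundary} and the Nullstellensatz, every monomial of degree $d$ in the $F_rF_{r'}$ lies in the conductor, and hence is a section of $\mathcal{L}^{d(2k-1)}$ on $S$. By Serre vanishing it extends to the Satake compactification, that is, to a Siegel modular form of level $\varGamma$.

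Expand $\varPhi_0^{2d}=(\sum F_rF_{r'}\vartheta_r\vartheta_{r'})^d$ and replace each monomial by such an extension. This yields a Siegel-Jacobi form of level $\varGamma$, weight $2dk$ and index $2dm$ that equals $\varPhi_0^{2d}$ at all period matrices. Let $\varPhi$ be its average over $\varGamma\backslash\Sp(2g,\zz)$. Since $\varPhi_0$ obeys the transformation law for the full group, $\varPhi$ still equals $\varPhi_0^{2d}$ at all period matrices. By (\ref{int_Phi}), Theorem~\ref{B} holds with $n=2dn_0$. \qed

\section{The Laplacian of $\log\|H\|$}\label{laplacian}

We now work with arbitrary principally polarized abelian varieties. We express $\Delta\log\|H\|$ as an integral over the theta divisor, and we prove that this integral is continuous on the indecomposable locus.

\subsection{Covariant derivatives and residues}\label{covariant}
In the coordinates $w=Y^{-1/2}z$ we have $\nu=\frac i2\sum_jdw_j\wedge d\overline{w}_j$. The Chern connection of $L$ is given by the commuting operators $\nabla_j=\partial/\partial w_j+2\pi i\Im w_j$. We put
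\[ \|\nabla\theta\|^2=\sum_j\|\nabla_j\theta\|^2 \, , \qquad \|\nabla^2\theta\|^2=\sum_{j,k}\|\nabla_j\nabla_k\theta\|^2 \, , \]
with norms taken in $L$. The relation $[\partial/\partial\overline{w}_l,\nabla_j]=-\pi\delta_{jl}$ gives
\begin{equation}\label{commutator}
\dbar(\nabla_j\nabla_k\theta)=-\pi\,(\nabla_k\theta\;d\overline{w}_j+\nabla_j\theta\;d\overline{w}_k) \, .
\end{equation}
On the smooth locus $\varTheta_\tau^\sm$ we have the measure $m_\tau=\|\nabla\theta\|^{-2}\,\nu^{g-1}/(g-1)!$. We define
\begin{equation}\label{def_pt}
\pt(\tau)=\frac1{2\pi g}\int_{\varTheta_\tau^\sm}\|\nabla^2\theta\|^2\,m_\tau\in[0,\infty] \, .
\end{equation}
This is the last expression in (\ref{C1}).

Let $dw=dw_1\wedge\cdots\wedge dw_g$. To a smooth section $f$ of $L$ we attach the $(g-1,0)$-form $[f]$ on $\varTheta_\tau^\sm$ defined by $d\theta\wedge[f]=f\,dw$. We normalize $L^2$-norms of top forms on an $n$-dimensional manifold by $\|\omega\|_{L^2}^2=i^{n^2}2^{-n}\int\omega\wedge\overline{\omega}$. Then
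\begin{equation}\label{L2}
\|[f]\|_{L^2}^2=\int\|f\|^2\,m_\tau \, .
\end{equation}
In the same way, sections of $L^2=L\otimes L$ correspond isometrically to $L$-valued $(g-1,0)$-forms.

If $\tau$ is indecomposable, then $\varTheta_\tau$ is normal and has rational singularities, by Ein and Lazarsfeld \cite[Theorem~1]{el}. Hence for a local holomorphic section $f$ of $L$, the form $[f]$ extends holomorphically to any resolution of $\varTheta_\tau$. In particular $m_\tau$ has finite mass.

\subsection{The Laplacian as a distribution}
By (\ref{translate}), the continuous function
\begin{equation}\label{def_h}
h(\tau)=\log\|H\|(\tau)-\frac14\log\det Y=\int_{[0,1]^{2g}}\log|\theta_c(0,\tau)|\,dc
\end{equation}
is an average of logarithms of moduli of holomorphic functions. It is therefore plurisubharmonic.

\begin{prop}\label{distribution}
The function $\pt$ is locally integrable, and as distributions on $\hh_g$,
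\[ \Delta\log\|H\|=\frac g4\Bigl(\pt-\frac{g+1}2\Bigr) \, . \]
\end{prop}

\begin{proof}
A direct calculation gives $\Delta\log\det Y=-g(g+1)/2$. So we must show that $\Delta h=g\pt/4$.

Put $f=\theta_c(0,\tau)$ and $|\partial f|^2=\sum Y_{jl}Y_{km}\,\partial_{jk}f\,\overline{\partial_{lm}f}$. The heat equation reads $4\pi i\,\partial_{jk}\theta_c=\partial^2\theta_c/\partial z_j\partial z_k$. Let $p=\tau c'+c''$. By (\ref{translate}), the second derivatives of $\theta_c$ at the origin in the coordinates $w$ are
\[ \exp(\pi i\,{}^tc'\tau c'+2\pi i\,{}^tc'c'')\,(\nabla_j\nabla_k\theta-\pi\delta_{jk}\theta)(p) \, . \]
So when $p\in\varTheta_\tau$ we have
\[ |\partial f|^2=\frac{\|\nabla^2\theta\|^2(p)}{16\pi^2\,(\det Y)^{1/2}} \, . \]
At such a point, the real jacobian of the map $p\mapsto f\in\cc$ in the directions normal to $\varTheta_\tau$ is $(\det Y)^{-1/2}\|\nabla\theta\|^2(p)$.

The smooth functions $h_\varepsilon=\frac12\int\log(|f|^2+\varepsilon^2)\,dc$ decrease to $h$ as $\varepsilon\to0$, and
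\[ \Delta h_\varepsilon=2\pi\int\frac{\varepsilon^2}{\pi(|f|^2+\varepsilon^2)^2}\,|\partial f|^2\,dc \, . \]
The fraction is an approximate identity on $\cc$. By the coarea formula, on the set where $\varTheta_\tau$ is smooth, $\Delta h_\varepsilon$ converges locally uniformly to
\[ \frac1{8\pi}\int\|\nabla^2\theta\|^2\,m_\tau=\frac g4\,\pt(\tau) \, . \]
The complement of that set is a proper analytic subset of $\hh_g$ \cite{am}. Since $h$ is plurisubharmonic and locally bounded, $\Delta h$ is a positive measure that gives no mass to proper analytic subsets. The proposition follows.
\end{proof}

\subsection{Continuity}
We have to exclude that the mass of $m_\tau$ concentrates near the singular locus as $\tau$ varies. General results of this type for rational singularities are due to Reiser \cite{re}. We give a direct proof by cutting off and solving a $\dbar$-equation, in the spirit of \cite{ds}.

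We use the following case of \cite[Th\'eor\`eme~4.1]{de}. Let $U$ be an $n$-dimensional manifold that admits a complete K\"ahler metric, for example a smooth quasi-projective variety. Let $E$ be a hermitian line bundle on $U$ with positive curvature form, and use this form as the K\"ahler metric. Then every square integrable $\dbar$-closed $E$-valued $(n,1)$-form $v$ can be written as $\dbar u$ with $\|u\|_{L^2}\leq\|v\|_{L^2}$.

\begin{prop}\label{continuity}
The function $\pt$ is finite and continuous on the set of indecomposable matrices.
\end{prop}

\begin{proof}
Let $\tau_0$ be indecomposable. We let $\tau$ vary in a small compact neighborhood of $\tau_0$ that consists of indecomposable matrices. The letter $C$ denotes constants that are independent of $\tau$ and of the parameters $\varepsilon$ and $R$ below.

On $\varTheta_\tau^\sm$ put $\rho=\log\|\nabla\theta\|^2-C$, with $C$ chosen so that $\rho\leq0$. There $\nabla\theta$ is a nowhere vanishing holomorphic section of $L^{\oplus g}$, and so $i\partial\dbar\rho\geq-2\pi\nu$. For each $R$, the set $\{\rho\geq-R\}$ in the family of theta divisors is compact, and the family is smooth along it. Consequently:
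\begin{itemize}
\item[($*$)] if $F$ is a continuous function on the family that vanishes for $\rho\leq-R$, then $\int F\,m_\tau$ is continuous in $\tau$.
\end{itemize}
Since $\|\nabla^2\theta\|$ is bounded, it suffices to prove the following. For every small $\varepsilon>0$ there is an $R$ such that
\begin{equation}\label{tail}
m_\tau\{\rho<-2R\}\leq C\varepsilon^2 \qquad\text{for all $\tau$ close enough to $\tau_0$.}
\end{equation}

Let $W_\tau=H^0(\varTheta_\tau,L^2)$. As $H^1(A_\tau,L)=0$, this is the space of second order theta functions modulo $\theta^2$, so the $W_\tau$ form a vector bundle. Fix a smooth function $\chi\colon\rr\to[0,1]$ that is zero on $(-\infty,-2]$ and one on $[-1,\infty)$. Fix $R_0\geq1$ such that $\rho>-R_0$ somewhere on $\varTheta_{\tau_0}$. Since $\varTheta_{\tau_0}$ is reduced and irreducible, ($*$) shows that
\[ |f|^2=\int\chi(\rho/R_0)\,\|f\|^2\,m_\tau \]
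is a continuous hermitian metric on $W_\tau$ near $\tau_0$. After shrinking the neighborhood we thus have $\sup\|f\|\leq C|f|$ for all $f\in W_\tau$.

As $m_{\tau_0}$ is finite, we can choose $R\geq2R_0$ with $m_{\tau_0}\{\rho\leq1-R\}<\varepsilon^2$. By ($*$), for $\tau$ close to $\tau_0$ we have
\begin{equation}\label{annulus}
m_\tau\{-2R\leq\rho\leq-R\}\leq\varepsilon^2 \, .
\end{equation}
Multiply the metric of $L$ on $\varTheta_\tau^\sm$ by $\exp(-e^{\rho/R})$. This changes norms by a factor that is bounded above and below. Since $R\geq2$, the new curvature form satisfies
\[ 2\pi\nu+i\partial\dbar e^{\rho/R}\;\geq\;\pi\nu+e^{\rho/R}\,i\,\partial(\rho/R)\wedge\dbar(\rho/R) \, . \]
The form $\dbar\chi(\rho/R)$ is supported in the set (\ref{annulus}), where $e^{\rho/R}\geq e^{-2}$. So its length for the new curvature form is at most $C$.

Let $f\in W_\tau$, viewed as an $L$-valued $(g-1,0)$-form. By the estimate quoted above and (\ref{annulus}), there is a section $u$ of $L^2$ on $\varTheta_\tau^\sm$ with
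\[ \dbar u=\dbar\bigl(\chi(\rho/R)f\bigr) \, , \qquad \int\|u\|^2\,m_\tau\leq C\varepsilon^2|f|^2 \, . \]
The section $f'=\chi(\rho/R)f-u$ is holomorphic on $\varTheta_\tau^\sm$, and by normality it lies in $W_\tau$. On the support of $\chi(\rho/R_0)$ we have $f-f'=u$, and so $|f-f'|\leq C\varepsilon|f|$. On $\{\rho<-2R\}$ we have $f'=-u$.

Let $b$ be the operator norm of the restriction map from $W_\tau$ to the square integrable sections on $\{\rho<-2R\}$. It is finite because $m_\tau$ is finite. Writing $f=f'+(f-f')$, we get $b\leq C\varepsilon+C\varepsilon b$. For small $\varepsilon$ this gives $b\leq C\varepsilon$.

Finally, $L^2$ is base point free. So for an orthonormal basis $(f_i)$ of $W_\tau$, the sum $\sum_i\|f_i\|^2$ is bounded below on $\varTheta_\tau$ by a positive constant independent of $\tau$. Integrating this sum over $\{\rho<-2R\}$ gives (\ref{tail}).
\end{proof}

\section{Proof of Theorem~\ref{C}}\label{proofC}

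Let $\tau$ be a period matrix of $X$. By Propositions~\ref{distribution} and~\ref{continuity} and by (\ref{wilms}), Theorem~\ref{C} follows once we show that $\pt(\tau)=\varphi(X)$. We do so by solving (\ref{commutator}) explicitly on $X^{g-1}$.

\subsection{Forms on $X^{g-1}$}
Put $n=g-1$, and let $\sigma\colon X^n\to\varTheta$ be the sum map. It has degree $n!$, and it factors through the symmetric product, which is a resolution of $\varTheta$. By Section~\ref{covariant}, the form $\sigma^*[f]$ is smooth on $X^n$ for every smooth section $f$ of $L$.

For a form $\eta$ on $X$ write $\widehat{\eta}=\sum_{r=1}^np_r^*\eta$, where the $p_r$ are the projections. The forms $\psi_j=dw_j|_X$ are orthonormal, and $\sigma^*dw_j=\widehat{\psi}_j$. For $(1,0)$-forms on $X$ one has
\begin{equation}\label{gram}
\bigl\langle\widehat{\eta}_1\wedge\cdots\wedge\widehat{\eta}_n \, , \,\widehat{\zeta}_1\wedge\cdots\wedge\widehat{\zeta}_n\bigr\rangle=n!\,\det\bigl(\langle\eta_j,\zeta_k\rangle\bigr) \, .
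\end{equation}
Let $\iota_k$ denote contraction with $\partial/\partial w_k$, and put
\[ \omega_k=\sigma^*(\iota_k\,dw)=\sigma^*[\nabla_k\theta] \, , \qquad \omega_{lk}=\sigma^*(\iota_l\iota_k\,dw) \, , \qquad \gamma_{jk}=\sigma^*[\nabla_j\nabla_k\theta] \, . \]
The $\omega_k$ span the space $\bigwedge^nH^0(X,\Omega^1)$ of holomorphic $n$-forms on $X^n$ that are invariant under permutations. By (\ref{def_pt}) and (\ref{L2}),
\begin{equation}\label{sum_gamma}
\sum_{j,k}\|\gamma_{jk}\|_{L^2}^2=n!\cdot2\pi g\,\pt(\tau) \, .
\end{equation}

For each $r$, every non-zero term in the expansion of $\omega_k$ contains exactly one factor pulled back by $p_r$. Hence $\omega_k=\sum_lp_r^*\psi_l\wedge\omega_{lk}$. Taking the product with $p_r^*\overline{\psi}_j$ and summing over $r$, we find
\[ \sigma^*d\overline{w}_j\wedge\omega_k=2i\sum_l\widehat{\mu}_{lj}\wedge\omega_{lk} \, . \]
So (\ref{commutator}) becomes
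\begin{equation}\label{dbar_gamma}
\dbar\gamma_{jk}=-2\pi i\sum_l\bigl(\widehat{\mu}_{lj}\wedge\omega_{lk}+\widehat{\mu}_{lk}\wedge\omega_{lj}\bigr) \, .
\end{equation}

\subsection{The second derivatives of $\theta$}
Define smooth functions and $(1,0)$-forms on $X$ by
\[ v_{jl}(x)=-2\int_Xg_X(x,y)\,\mu_{lj}(y) \, , \qquad \xi_{jl}=\partial v_{jl} \, . \]
The defining properties of $g_X$ give
\begin{equation}\label{xi}
\dbar\xi_{jl}=-2\pi i\,(\mu_{lj}-\delta_{jl}\,\mu_X) \, , \qquad \sum_j\xi_{jj}=0 \, , \qquad \int_Xv_{jl}\,\mu_X=0 \, .
\end{equation}
By Stokes' theorem, each $\xi_{jl}$ is orthogonal to the holomorphic one-forms, and
\[ \langle\xi_{jl},\xi_{jl}\rangle=\frac i2\int_X\overline{v}_{jl}\,\dbar\xi_{jl}=\pi\int_X\overline{v}_{jl}\,\mu_{lj} \, . \]
With (\ref{def_varphi}) we obtain the familiar expression of $\varphi$ as a Dirichlet energy (compare \cite[Lemma~3.2]{wi_bound}):
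\begin{equation}\label{energy}
\sum_{j,l}\langle\xi_{jl},\xi_{jl}\rangle=\pi\,\varphi(X) \, .
\end{equation}

\begin{lem}\label{gamma}
We have $\gamma_{jk}=\sum_l\bigl(\widehat{\xi}_{jl}\wedge\omega_{lk}+\widehat{\xi}_{kl}\wedge\omega_{lj}\bigr)$.
\end{lem}

\begin{proof}
Apply $\dbar$ to the right hand side and use (\ref{xi}). The terms with $\mu_X$ cancel because $\omega_{jk}=-\omega_{kj}$, and what remains is (\ref{dbar_gamma}). So the difference of the two sides is holomorphic. It is invariant under permutations, and hence is a linear combination of the $\omega_m$.

It now suffices to see that both sides are orthogonal to all $\omega_m$. For the right hand side this follows from (\ref{gram}). For the left hand side, $\langle\gamma_{jk},\omega_m\rangle$ is $n!$ times the integral against $m_\tau$ of the pointwise inner product of $\nabla_j\nabla_k\theta$ and $\nabla_m\theta$. The involution $w\mapsto-w$ preserves $\varTheta$, the measure $m_\tau$ and the metric of $L$. Since $\nabla_j\nabla_k\theta$ is even and $\nabla_m\theta$ is odd, the integral vanishes.
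\end{proof}

\subsection{End of the proof}
If $\xi$ and $\xi'$ are orthogonal to the holomorphic one-forms, then (\ref{gram}) gives
\[ \bigl\langle\widehat{\xi}\wedge\omega_{lk} \, , \,\widehat{\xi'}\wedge\omega_{mj}\bigr\rangle=n!\,\langle\xi,\xi'\rangle\,(\delta_{lm}\delta_{kj}-\delta_{lj}\delta_{km}) \, . \]
By Lemma~\ref{gamma}, (\ref{energy}) and (\ref{xi}),
\begin{align*}
\frac1{n!}\sum_{j,k}\|\gamma_{jk}\|_{L^2}^2
&=2\sum_{j,k,l,m}\langle\xi_{jl},\xi_{jm}\rangle(\delta_{lm}-\delta_{lk}\delta_{km})\\
&\qquad+2\sum_{j,k,l,m}\langle\xi_{jl},\xi_{km}\rangle(\delta_{lm}\delta_{kj}-\delta_{lj}\delta_{km})\\
&=2(g-1)\pi\,\varphi(X)+2\pi\,\varphi(X)-2\,\Bigl\|\sum_j\xi_{jj}\Bigr\|_{L^2}^2\\
&=2\pi g\,\varphi(X) \, .
\end{align*}
Comparing with (\ref{sum_gamma}), we find $\pt(\tau)=\varphi(X)$. \qed

\section{Mean values}\label{proofD}

By the last two sections, $\pt$ is a continuous non-negative extension of $\varphi$ to the indecomposable locus of $\Ag$. For $g=2$ and $g=3$ this locus is the image of $\mm_g$, and its complement has measure zero. So Theorem~\ref{D}, and the value $3/2$ of \cite{dgpr}, are special cases of the following statement.

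\begin{thm}
For every $g\geq2$, the function $\pt$ is integrable on $\Ag$ for the Siegel volume form, and its mean value is $(g+1)/2$.
\end{thm}

\begin{proof}
We first show that $\log\|H\|$ is integrable. The plurisubharmonic function $h$ of (\ref{def_h}) is periodic in $\Re\tau$. Its average over $\Re\tau$ is therefore a convex function of $Y$, and so is bounded below by an affine function.

Let $y_1,\dots,y_g$ be the diagonal entries of $Y$. On Siegel's fundamental domain \cite{ig} we have $|\Re\tau_{jk}|\leq\frac12$ and
\[ \tfrac{\sqrt3}2\leq y_1\leq\cdots\leq y_g \, , \qquad |Y_{jk}|\leq\tfrac12y_j \quad (j<k) \, , \qquad \det Y\geq c\,y_1\cdots y_g \]
for some $c>0$. For such $Y$, the average over $\Re\tau$ of the positive function $-\log\|H\|$ is thus at most $Cy_g$. The volume form is $(\det Y)^{-g-1}\,d\Re\tau\,dY$. After integrating out the off-diagonal entries of $Y$, we are left with a constant times
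\[ \int_{y_j\geq\sqrt3/2}y_g\prod_{j=1}^gy_j^{-j-1}\,dy_1\cdots dy_g \, , \]
which is finite for $g\geq2$.

Let $K_1\subset K_2\subset\cdots$ be an exhaustion of $\Ag$ by compact sets. Fix a smooth non-negative radial kernel on $\hh_g$ with compact support and mass one. Let $\chi_r$ be its convolution with the indicator function of the inverse image of $K_r$. Then the $\chi_r$ are smooth compactly supported functions on $\Ag$ that increase to $1$, and they equal $1$ on any given compact set for large $r$. Moreover $|\Delta\chi_r|$ is bounded by the $L^1$-norm of the Laplacian of the kernel. By Proposition~\ref{distribution},
\[ \frac g4\int_{\Ag}\chi_r\Bigl(\pt-\frac{g+1}2\Bigr)=\int_{\Ag}\log\|H\|\cdot\Delta\chi_r \, . \]
The right hand side tends to zero by dominated convergence. Since $\Ag$ has finite volume and $\pt\geq0$, the theorem follows by monotone convergence.
\end{proof}

\begin{thebibliography}{99}

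\bibitem{am} A. Andreotti and A. L. Mayer, \emph{On period relations for abelian integrals on algebraic curves}, Ann. Scuola Norm. Sup. Pisa (3) \textbf{21} (1967), 189--238.

\bibitem{bost} J.-B. Bost, \emph{Fonctions de Green-Arakelov, fonctions th\^eta et courbes de genre $2$}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{305} (1987), 643--646.

\bibitem{de} J.-P. Demailly, \emph{Estimations $L^2$ pour l'op\'erateur $\overline\partial$ d'un fibr\'e vectoriel holomorphe semi-positif au-dessus d'une vari\'et\'e k\"ahl\'erienne compl\`ete}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{15} (1982), 457--511.

\bibitem{dgpr} E. D'Hoker, M. B. Green, B. Pioline and R. Russo, \emph{Matching the $D^6\mathcal{R}^4$ interaction at two-loops}, J. High Energy Phys. (2015), no.~1, 031.

\bibitem{ds} S. Donaldson and S. Sun, \emph{Gromov-Hausdorff limits of K\"ahler manifolds and algebraic geometry}, Acta Math. \textbf{213} (2014), 63--106.

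\bibitem{el} L. Ein and R. Lazarsfeld, \emph{Singularities of theta divisors and the birational geometry of irregular varieties}, J. Amer. Math. Soc. \textbf{10} (1997), 243--258.

\bibitem{fa} G. Faltings, \emph{Calculus on arithmetic surfaces}, Ann. of Math. (2) \textbf{119} (1984), 387--424.

\bibitem{fmp} G. Farkas, M. Musta\c{t}\u{a} and M. Popa, \emph{Divisors on $\mathcal{M}_{g,g+1}$ and the minimal resolution conjecture for points on canonical curves}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{36} (2003), 553--581.

\bibitem{frob} G. Frobenius, \emph{Ueber die Jacobischen Functionen dreier Variabeln}, J. Reine Angew. Math. \textbf{105} (1889), 35--100.

\bibitem{gu} J. Gu\`ardia, \emph{Analytic invariants in Arakelov theory for curves}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{329} (1999), 41--46.

\bibitem{ig} J. Igusa, \emph{Theta functions}, Grundlehren Math. Wiss. 194, Springer, 1972.

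\bibitem{dj_adm} R. de Jong, \emph{Admissible constants for genus 2 curves}, Bull. Lond. Math. Soc. \textbf{42} (2010), 405--411.

\bibitem{dj_second} R. de Jong, \emph{Second variation of Zhang's $\lambda$-invariant on the moduli space of curves}, Amer. J. Math. \textbf{135} (2013), 275--290.

\bibitem{dj_asymp} R. de Jong, \emph{Asymptotic behavior of the Kawazumi-Zhang invariant for degenerating Riemann surfaces}, Asian J. Math. \textbf{18} (2014), 507--524.

\bibitem{dj_nt} R. de Jong, \emph{N\'eron-Tate heights of cycles on jacobians}, arXiv:1610.01932.

\bibitem{dj} R. de Jong, \emph{Frobenius' theta function and Arakelov invariants in genus three}, arXiv:1911.01087.

\bibitem{kaw} N. Kawazumi, \emph{Johnson's homomorphisms and the Arakelov-Green function}, arXiv:0801.4218.

\bibitem{na} Y. Namikawa, \emph{On the canonical holomorphic map from the moduli space of stable curves to the Igusa monoidal transform}, Nagoya Math. J. \textbf{52} (1973), 197--259.

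\bibitem{os} F. Oort and J. Steenbrink, \emph{The local Torelli problem for algebraic curves}, Journ\'ees de G\'eom\'etrie Alg\'ebrique d'Angers (1979), Sijthoff \& Noordhoff, 1980, 157--204.

\bibitem{po} J. Powell, \emph{Two theorems on the mapping class group of a surface}, Proc. Amer. Math. Soc. \textbf{68} (1978), 347--350.

\bibitem{re} A. Reiser, \emph{Pushforwards of measures on real varieties under maps with rational singularities}, arXiv:1807.00079.

\bibitem{sv} E. Shamovich and V. Vinnikov, \emph{Livsic-type determinantal representations and hyperbolicity}, arXiv:1410.2826.

\bibitem{wi} R. Wilms, \emph{New explicit formulas for Faltings' delta-invariant}, Invent. Math. \textbf{209} (2017), 481--539.

\bibitem{wi_self} R. Wilms, \emph{On arithmetic intersection numbers on self-products of curves}, arXiv:1903.12159.

\bibitem{wi_bound} R. Wilms, \emph{A uniform lower bound for the Zhang-Kawazumi invariant and applications to the Bogomolov conjecture}, arXiv:2609.35736.

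\bibitem{zh} S.-W. Zhang, \emph{Gross-Schoen cycles and dualising sheaves}, Invent. Math. \textbf{179} (2010), 1--73.

\end{thebibliography}

\end{document}
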